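\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Sharp Integrability of Energy Densities on the Sierpinski Gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A80.}
\keywords{energy measure, harmonic function, normal derivative, Kusuoka measure, Riesz transform, Sierpinski gasket}

\begin{abstract}
In this paper, we prove a conjecture of Strichartz and Tse: on the Sierpinski gasket, the density of the energy measure of one nonconstant harmonic function with respect to that of another is in $L^p$ for every $p<\log 15/\log 9$. In fact we obtain a weak type estimate at the endpoint. It is uniform in the two functions, and it still holds when the first one is replaced by any function whose Laplacian is a finite measure. A vertex with zero normal derivative shows that the strong endpoint estimate is false. As an application, we prove that for $q>2$ the Riesz transform associated with the Kusuoka measure is bounded on $L^q$ if and only if $q<\log 15/\log 3$.
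\end{abstract}
\maketitle

\section{Introduction}

First order calculus on the Sierpinski gasket has grown in two directions since Kigami's construction of the Laplacian [Ki1]. In the first, one differentiates at the vertices of the approximating graphs. This leads to the normal and tangential derivatives of Strichartz [S1], whose boundedness and decay were studied by Cao and Qiu [CQ]. In the second, one replaces $|\nabla f|^2dx$ by the energy measure $\nu_f$. Kusuoka [Ku] proved that energy measures are singular with respect to the standard measure. On the other hand, Hino [H] proved that all of them are absolutely continuous with respect to $\nu_h$, for any nonconstant harmonic function $h$. So the density $d\nu_f/d\nu_h$ plays the role of $|df/dh|^2$. For more on these densities see [BHS, HIN, ST, Ts].

In this paper, we use the behavior of derivatives near a vertex to find exactly how integrable these densities are.

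We first fix the notation. Let $V_0=\{v_1,v_2,v_3\}$ be the vertices of an equilateral triangle, let $F_i(z)=(z+v_i)/2$, and let $K=\bigcup_iF_iK$ be the \textit{Sierpinski gasket}. For a word $w=w_1\cdots w_n$ in the letters $1,2,3$ we write $|w|=n$ and $F_w=F_{w_1}\circ\cdots\circ F_{w_n}$. We call $K_w=F_wK$ a \textit{cell} of level $n$, and put $V_n=\bigcup_{|w|=n}F_wV_0$. With $r=3/5$, the \textit{energy} of a continuous function $f$ is the increasing limit $\E(f)$ of
$$
\E_n(f)=r^{-n}\sum_{|w|=n}\sum_{i<j}\big(f(F_wv_i)-f(F_wv_j)\big)^2,
$$
and $\F=\{f:\E(f)<\infty\}$. A function is \textit{harmonic} if it minimizes $\E$ for its values on $V_0$, and $f$ is \textit{harmonic in $K_w$} if $f\circ F_w$ is harmonic. The \textit{energy measure} of $f\in\F$ is the nonatomic measure with $\nu_f(K_w)=r^{-|w|}\E(f\circ F_w)$. The \textit{normal derivative} of $f$ at $F_wv_i$, taken in the cell $K_w$, is
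$$
\partial_{w,i}f=\lim_{m\to\infty}r^{-|w|-m}\Big(3f(F_wv_i)-\sum_{j}f(F_wF_i^mv_j)\Big),
$$
when the limit exists. The \textit{Green's function} $G$ is continuous and nonnegative, vanishes on $V_0$ in each variable, and satisfies $\E(G(\cdot,y),\phi)=\phi(y)$ for all $\phi\in\F$ vanishing on $V_0$. For a finite signed measure $\lambda$ we write $G\lambda=\int G(\cdot,y)d\lambda(y)\in\F$. This material can be found in [Ki1] and [S2].

Throughout the paper,
$$
p_0=\frac{\log 15}{\log 9}=1.2324\ldots,\qquad q_0=2p_0=\frac{\log 15}{\log 3}=2.4649\ldots.
$$
On the basis of numerical experiments, Strichartz and Tse [ST] made the following conjecture.

\textbf{Conjecture 1.1.} \textit{Let $u$ and $h$ be nonconstant harmonic functions. Then $d\nu_u/d\nu_h\in L^p(\nu_h)$ for $1<p<p_0$. Equivalently, for these $p$ the sums $\sum_{|w|=n}\nu_u(K_w)^p\nu_h(K_w)^{1-p}$ are bounded in $n$.}

The closest earlier work is due to Tsougkas [Ts]. He proved the conjecture for arbitrary $u,h$ when $p$ lies in a smaller interval, and for all $p<p_0$ when $h$ has the boundary values $(0,-1,1)$. We prove the whole conjecture, in a stronger form.

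\textbf{Theorem 1.2.} \textit{There is an absolute constant $C$ with the following property. Let $h$ be harmonic with $\E(h)=1$. Let $f=u+G\lambda$, where $u$ is harmonic and $\E(u)^{1/2}+|\lambda|(K)\leq 1$. Then $\nu_f\ll\nu_h$ and
\begin{equation}\label{weak}
\nu_h\Big\{\frac{d\nu_f}{d\nu_h}>t\Big\}\leq Ct^{-p_0}\qquad\text{for all }t>0.
\end{equation}
In particular, Conjecture 1.1 is true. For $1<p<p_0$, all nonconstant harmonic $u,h$ and all $n$,
\begin{equation}\label{strong}
\sum_{|w|=n}\nu_u(K_w)^p\nu_h(K_w)^{1-p}\leq\int_K\Big(\frac{d\nu_u}{d\nu_h}\Big)^pd\nu_h\leq C_p\,\E(u)^p\E(h)^{1-p},
\end{equation}
where $C_p$ depends only on $p$.}

Up to a constant factor, every function in the domain of a Laplacian $\Delta_\mu$ has the form required of $f$, whatever the reference measure $\mu$. So \eqref{weak} applies, for instance, to all eigenfunctions. The next theorem shows that the weak type estimate cannot be replaced by a strong one.

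\textbf{Theorem 1.3.} \textit{Let $f,h$ be as in Theorem 1.2. Suppose that $\partial_{w,i}h=0$ for some $w$ and $i$, while $\partial_{w,i}f$ exists and is not zero. Then $d\nu_f/d\nu_h\notin L^{p_0}(\nu_h)$.}

The uniformity in \eqref{strong} has a consequence for the measurable Riemannian structure of Kusuoka and Kigami [Ku, Ki2]. Let $h_1,h_2$ be $\E$-orthonormal harmonic functions. The \textit{Kusuoka measure} $\nu=\nu_{h_1}+\nu_{h_2}$ does not depend on their choice. Put $|\nabla f|=(d\nu_f/d\nu)^{1/2}$ for $f\in\F$, and let $L\geq0$ be the self-adjoint operator of $(\E,\F)$ on $L^2(\nu)$. Its heat kernel has Gaussian bounds [Ki2]. Under such bounds one expects, as on manifolds [AC], that the Riesz transform is bounded on $L^q$ for $q$ in some unspecified interval above $2$. We find this interval.

\textbf{Theorem 1.4.} \textit{Let $2<q<\infty$. The Riesz inequality
\begin{equation}\label{riesz}
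\big\||\nabla f|\big\|_{L^q(\nu)}\leq C\|L^{1/2}f\|_{L^q(\nu)},\qquad f\in\F,
\end{equation}
holds with some constant $C$ if and only if $q<q_0$.}

Our starting point is the mechanism of [CQ]. If the normal derivative of $h$ vanishes at a vertex, the eigenvalue $3/5$ of the harmonic extension matrix drops out and the eigenvalue $1/5$ takes over. The derivatives at neighboring vertices then decay like $3^{-m}$, on cells of $\nu_h$-measure about $15^{-m}$. This is the source of $p_0$. The difficulty is that a general $h$ may have an \textit{almost} vanishing normal derivative at many vertices and many scales, and these effects might accumulate. We compare $h$ with the exactly degenerate function for as long as the comparison lasts. An arithmetic count shows that the total loss during this time, however long it is, is smaller than the gain at its end. To pass from harmonic functions to $G\lambda$, we split the Green's function along a chain of cells, again in the spirit of [CQ].

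The arithmetic count is given in Section 2 and the main estimate in Section 3. Theorems 1.2 and 1.3 are proved in Section 4, and Theorem 1.4 in Section 5. The numerical inequalities in Sections 2 and 3 involve only a short list of explicit powers, and can be checked with a pocket calculator.

\section{Basic results on the matrices $B_i$}

In this section, we describe harmonic functions by their normal derivatives. Let
$$
E=\{x\in\mathbb{R}^3:x_1+x_2+x_3=0\},\qquad |x|^2=\tfrac12(x_1^2+x_2^2+x_3^2).
$$
The vectors
$$
e=(0,1,-1),\qquad \alpha=\tfrac13(2,-1,-1)
$$
are orthogonal, with $|e|^2=1$ and $|\alpha|^2=1/3$. Define $B_i:E\to E$ by
$$
(B_ix)_i=3x_i,\qquad (B_ix)_j=x_j-x_i\quad(j\neq i),
$$
and put $B_w=B_{w_n}\cdots B_{w_1}$. For a continuous function $f$ define $\xi_w(f)\in E$ by
$$
(\xi_w(f))_i=5^{|w|}\Big(3f(F_wv_i)-\sum_jf(F_wv_j)\Big).
$$
The following facts are standard.

\textbf{Proposition 2.1.} \textit{(a) If $f$ is harmonic in $K_w$, then $\xi_{wi}(f)=B_i\xi_w(f)$.}

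\textit{(b) $B_1\alpha=3\alpha$ and $B_1e=e$. For each $i$ we have $\det B_i=3$ and $|B_ix|^2=|x|^2+6x_i^2$. Hence $|x|\leq|B_ix|\leq3|x|$ and $\sum_i|B_ix|^2=15|x|^2$.}

\textit{(c) For $f\in\F$, the measure $\nu_f(K_w)$ is the increasing limit of
$$
\tfrac23\,15^{-|w|-m}\sum_{|\tau|=m}|\xi_{w\tau}(f)|^2
$$
as $m\to\infty$. If $f$ is harmonic in $K_w$, this expression does not depend on $m$.}

\textit{(d) $\partial_{w,i}f=\lim_{m\to\infty}3^{-|w|-m}(\xi_{wi^m}(f))_i$.}

\textit{Proof.} Part (a) is the rule $5h(F_iv_j)=2h(v_i)+2h(v_j)+h(v_k)$ for harmonic $h$, where $\{i,j,k\}=\{1,2,3\}$. For (b), write $x$ as $\frac32x_1\alpha$ plus a multiple of $e$, and use symmetry. Part (c) follows from
$$
\sum_{i<j}\big(f(F_wv_i)-f(F_wv_j)\big)^2=\tfrac23\,25^{-|w|}|\xi_w(f)|^2,
$$
and (d) restates the definition. $\Box$

From now on we fix the exponents
$$
a=1.45,\qquad \kappa=2a=2.9.
$$
The vector $e$ corresponds to a harmonic function with zero normal derivative at $v_1$, which is the case treated in [Ts]. We need an explicit bound for its orbit.

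\textbf{Proposition 2.2.} \textit{Summing over all nonempty words whose first letter is not $1$, we have
$$
\sum_{w_1\neq1}|B_we|^{-\kappa}<0.35.
$$
Moreover, $|B_we|\geq\sqrt7$ for each such word.}

\textit{Proof.} The last claim follows from Proposition 2.1(b).

Let $\Lambda$ be the set of integer vectors in $E$ whose coordinates have greatest common divisor $1$ and are pairwise distinct modulo $3$. Let $x\in\Lambda$. Then the $i$-th coordinate of $B_ix$ is divisible by $3$ and the other two are not. A prime other than $3$ which divides $B_ix$ also divides $x$. Since the coordinates sum to zero, it follows that $B_ix\in\Lambda$. Moreover, $B_ix$ determines $i$, and therefore $x$.

The six permutations of $e$ belong to $\Lambda$ and have norm $1$. Consider the pairs $(e',w)$, where $e'$ is one of them and $w$ is a nonempty word with $e'_{w_1}\neq0$. The norm exceeds $1$ after the first letter and never decreases. So we can recover $(e',w)$ from $B_we'$ by removing letters one at a time until we reach a vector of norm $1$. The six vectors $e'$ contribute equally by symmetry. Hence
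\begin{equation}\label{count}
1+\sum_{w_1\neq1}|B_we|^{-\kappa}\leq\frac16\sum_{y\in\Lambda}|y|^{-2a}.
\end{equation}

Since $|y|^2=y_1^2+y_1y_2+y_2^2$, the integer vectors of $E$ may be identified with the Eisenstein integers. Then $\Lambda$ consists of the primitive ones which are prime to $\sqrt{-3}$. Each nonzero Eisenstein integer is uniquely $ky$ or $k\sqrt{-3}\,y$, with $k$ a positive integer and $y\in\Lambda$. We use the classical identity
$$
\sum_{y\neq0}|y|^{-2a}=6\,\zeta(a)\ell(a),\qquad \ell(a)=\sum_{k\geq0}\big((3k+1)^{-a}-(3k+2)^{-a}\big).
$$
It shows that the right side of \eqref{count} equals
$$
\frac{\zeta(a)\ell(a)}{\zeta(2a)(1+3^{-a})}.
$$
By the convexity of negative powers,
\begin{align*}
\zeta(a)&\leq1+2^{-a}+\int_{5/2}^\infty t^{-a}dt<2.838,\\
\ell(a)&\leq1-2^{-a}+4^{-a}-5^{-a}+7^{-a}-\tfrac23\,8^{-a}<0.698,\\
\zeta(2a)&\geq1+2^{-2a}+3^{-2a}+\tfrac12\,4^{-2a}+\int_4^\infty t^{-2a}dt>1.222.
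\end{align*}
In the second line, the $k$-th term of $\ell(a)$ for $k\geq3$ was bounded by $\frac13((3k-1)^{-a}-(3k+2)^{-a})$. Finally $1+3^{-a}>1.203$, and $2.838\cdot0.698<1.35\cdot1.222\cdot1.203$. $\Box$

\section{Boundedness of the negative moments}

For $x\in E\setminus\{0\}$ let
$$
S_n(x)=\sum_{|w|=n}|B_wx|^{-\kappa}.
$$
The purpose of this section is to prove the following estimate, on which the rest of the paper depends.

\textbf{Theorem 3.1.} \textit{$S_n(x)\leq3|x|^{-\kappa}$ for all $n\geq0$ and all $x\neq0$.}

Write $x(t)=e+t\alpha$. Then $|x(t)|^2=1+t^2/3$ and $B_1x(t)=x(3t)$. A small $t$ means an almost vanishing normal derivative at $v_1$. We first estimate the cells which branch off the chain $K_1\supset K_{11}\supset\cdots$. For $0\leq b\leq9/5$ put
$$
c(b)=\frac12\Big(1-\frac{b}{3\sqrt7}\Big)^{-\kappa}+\frac12\Big(1+\frac{b}{3\sqrt7}\Big)^{-\kappa}.
$$
This function is increasing by convexity, and $c(1)<1.1$, $c(9/5)<1.34$.

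\textbf{Lemma 3.2.} \textit{Let $t\geq0$, $n\geq1$ and $b=3^nt\leq9/5$. Then
$$
\sum_{|w|=n,\ w\neq1^n}|B_wx(t)|^{-\kappa}\leq0.35\,c(b).
$$}

\textit{Proof.} Each word in the sum is $w=1^k\tau$, where $\tau$ is nonempty and $\tau_1\neq1$. Different words $w$ give different words $\tau$. Put
$$
y_w=B_we=B_\tau e,\qquad z_w=tB_w\alpha.
$$
By Proposition 2.2, $|y_w|\geq\sqrt7$ and $\sum_w|y_w|^{-\kappa}<0.35$. Since $|B_2\alpha|=|B_3\alpha|=1$, we have $|z_w|\leq3^{n-1}t=b/3$.

Exchanging the indices $2$ and $3$ permutes the words in the sum, fixes $\alpha$, and sends $e$ to $-e$. So the sum equals
$$
\frac12\sum_w\big(|y_w+z_w|^{-\kappa}+|y_w-z_w|^{-\kappa}\big).
$$
Let $\epsilon_w=\langle y_w,z_w\rangle/|y_w|^2$. Then $|\epsilon_w|\leq b/(3\sqrt7)$ and $|y_w\pm z_w|\geq(1\pm\epsilon_w)|y_w|$. Thus the sum is at most $c(b)\sum_w|y_w|^{-\kappa}$. $\Box$

Next we show that this loss is recovered when the normal derivative has become large.

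\textbf{Lemma 3.3.} \textit{Let $0<t\leq1$, and let $m\geq0$ be the integer such that $b=3^mt\in(3/5,9/5]$. Let $\mathcal{C}$ consist of the three words $1^mi$ and of the words of length $m$ other than $1^m$. Then
$$
|x(t)|^{\kappa}\sum_{w\in\mathcal{C}}|B_wx(t)|^{-\kappa}\leq1.
$$}

\textit{Proof.} By Proposition 2.1(b), the three words $1^mi$ contribute
$$
\gamma(b)=(1+3b^2)^{-a}+\big(3+(2-b)^2\big)^{-a}+\big(3+(2+b)^2\big)^{-a}
$$
to the sum. Estimating each term separately, we have
\begin{align*}
\gamma(b)&\leq2.08^{-a}+4^{-a}+9.76^{-a}<0.52&&\text{if }3/5<b\leq1,\\
\gamma(b)&\leq4^{-a}+3.04^{-a}+12^{-a}<0.37&&\text{if }1<b\leq9/5.
\end{align*}
There are three cases.

If $m=0$, then $b=t\leq1$ and $\mathcal{C}$ has no other words. Since $|x(t)|^\kappa\leq(4/3)^a<1.52$, the quantity in the lemma is at most $1.52\cdot0.52<1$.

If $m\geq1$ and $b\leq1$, then $t\leq1/3$ and $|x(t)|^\kappa\leq(28/27)^a<1.06$. By Lemma 3.2, the quantity is at most
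$$
1.06\,(0.52+0.35\cdot1.1)<0.96.
$$

If $m\geq1$ and $b>1$, then $t\leq3/5$ and $|x(t)|^\kappa\leq1.12^a<1.18$. The quantity is at most
$$
1.18\,(0.37+0.35\cdot1.34)<0.991.\qquad\Box
$$

\textit{Proof of Theorem 3.1.} We use induction on $n$, the case $n=0$ being trivial. The quantity $|x|^\kappa S_n(x)$ is unchanged if we permute the coordinates of $x$ or multiply $x$ by a nonzero number. So we may assume $0\leq x_1\leq x_2$, and then that $x=x(t)$ with $0\leq t\leq1$. Let $m$ be as in Lemma 3.3, with $m=\infty$ if $t=0$.

If $n\leq m$, then $3^nt\leq9/5$. Since $|B_1^nx|\geq1$, Lemma 3.2 gives
$$
|x|^\kappa S_n(x)\leq1.52\,(1+0.35\cdot1.34)<3.
$$
If $n>m$, then each word of length $n$ begins with exactly one word of $\mathcal{C}$, and the words of $\mathcal{C}$ are nonempty. By the induction hypothesis and Lemma 3.3,
$$
S_n(x)=\sum_{w\in\mathcal{C}}S_{n-|w|}(B_wx)\leq3\sum_{w\in\mathcal{C}}|B_wx|^{-\kappa}\leq3|x|^{-\kappa}.\qquad\Box
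$$

\textit{Remark.} The number of steps in Lemma 3.3 has to depend on $x$. Indeed $S_n(e)>1$ for every $n\geq1$. So no fixed number of steps gives a contraction, and iterating a bound for $\sup_{|x|=1}S_n(x)$ with $n$ fixed always leaves an exponential loss.

\section{Integrability of the energy densities}

In this section, we prove Theorem 1.2 and Theorem 1.3, and then comment on their sharpness.

Fix a harmonic function $h$ with $\E(h)=1$, and put $x=\xi_\emptyset(h)$. Then $|x|^2=3/2$, and for every word $w$,
\begin{equation}\label{nuh}
\xi_w(h)=B_wx,\qquad |B_wx|\geq1,\qquad \nu_h(K_w)=\tfrac23\,15^{-|w|}|B_wx|^2.
\end{equation}
Identify the Euclidean plane $E$ isometrically with $\mathbb{C}$. For a continuous function $f$, define its \textit{derivative of level $n$ with respect to $h$} as the complex quotient
$$
D_nf=\frac{\xi_w(f)}{\xi_w(h)}\quad\text{on }K_w,\qquad|w|=n.
$$
This is well defined $\nu_h$-a.e., and it is linear in $f$. By Proposition 2.1(c), for $f\in\F$,
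\begin{equation}\label{lim}
\nu_f(K_w)=\lim_{n\to\infty}\int_{K_w}|D_nf|^2d\nu_h.
\end{equation}
We put
$$
s=2.45,\qquad\theta=3\cdot15^{-1/s}.
$$
Then $2s-2=\kappa$, and $\theta<1$ because $s<q_0$. All constants $C$ in this section are absolute.

\textbf{Lemma 4.1.} \textit{Suppose that $f$ is harmonic in $K_\tau$, and that $w$ is a word of length $n$ beginning with $\tau$. Then on $K_w$,
$$
|D_{n+1}f-D_nf|\leq4\cdot3^{n-|\tau|}\,\frac{|\xi_\tau(f)|\,|B_\tau x|}{|B_wx|^2}.
$$}

\textit{Proof.} Let $y=B_wx$, and let $y^\perp$ be its rotation by a right angle. Write $\xi_w(f)=\eta y+\sigma y^\perp$, so that $\eta$ and $\sigma$ are the real and imaginary parts of $D_nf$ on $K_w$. Then
$$
\xi_{wi}(f)=\eta B_iy+\sigma B_iy^\perp,\qquad|B_iy^\perp|\leq3|B_iy|.
$$
Hence $|D_{n+1}f-\eta|\leq3|\sigma|$, and so $|D_{n+1}f-D_nf|\leq4|\sigma|$. Since $\det B_i=3$,
$$
|\sigma|\,|y|^2=|\det(B_wx,\xi_w(f))|=3^{n-|\tau|}|\det(B_\tau x,\xi_\tau(f))|.\qquad\Box
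$$

We also need a known estimate of the Green's function, whose short proof we include.

\textbf{Lemma 4.2.} \textit{Let $y\in K$ and $g=G(\cdot,y)$. Then $|\xi_w(g)|\leq C3^{|w|}$ for all $w$.}

\textit{Proof.} Let $|w|=n$, and let $z,z'\in F_wV_0$ satisfy $g(z)>g(z')$. Let $\phi$ be harmonic in each cell of level $n$, and equal on $V_n$ to the indicator function of $\{g\geq g(z)\}$. Since $g(z)>0$, the function $\phi$ vanishes on $V_0$. Hence $\E_n(g,\phi)=\E(g,\phi)=\phi(y)\leq1$. All terms of the sum $\E_n(g,\phi)$ are nonnegative, and one of them is $r^{-n}(g(z)-g(z'))$. So $g(z)-g(z')\leq r^n$, and the lemma follows because $5r=3$. $\Box$

\textbf{Lemma 4.3.} \textit{Let $f$ be as in Theorem 1.2. Then for all $n\geq0$,
\begin{equation}\label{two}
|D_nf|\leq C3^n,\qquad\|D_{n+1}f-D_nf\|_{L^s(\nu_h)}\leq C\theta^n.
\end{equation}}

\textit{Proof.} We have $D_nf=D_nu+\int D_nG(\cdot,y)\,d\lambda(y)$. By Minkowski's inequality, it is enough to treat a harmonic function with $\E(f)\leq1$, and the function $f=G(\cdot,y)$. In both cases $|\xi_w(f)|\leq C3^{|w|}$, by Proposition 2.1 and Lemma 4.2. Together with \eqref{nuh}, this gives the first estimate.

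Let $f$ be harmonic. By Lemma 4.1 with the empty word $\tau$, \eqref{nuh} and Theorem 3.1,
$$
\int_K|D_{n+1}f-D_nf|^sd\nu_h\leq C\,3^{ns}15^{-n}\sum_{|w|=n}|B_wx|^{2-2s}\leq C\theta^{ns}.
$$

Now let $f=G(\cdot,y)$. Choose an address of $y$ and let $\omega^k$ be the word formed by its first $k$ letters, so that $y\in K_{\omega^k}$ for all $k$. Then $f$ is harmonic in $K_\tau$ whenever $\tau$ is not one of the words $\omega^k$. Put $\beta_k=|B_{\omega^k}x|\geq1$.

On $K_{\omega^n}$ we have $|D_{n+1}f-D_nf|\leq C3^n/\beta_n$. This cell therefore contributes at most $C\theta^{ns}\beta_n^{2-s}\leq C\theta^{ns}$ to the integral.

Any other word $w$ of length $n$ begins with a word $\tau=\omega^kj\neq\omega^{k+1}$, for a unique $k=k(w)<n$. We have $|\xi_\tau(f)|\leq C3^{|\tau|}$ and $|B_\tau x|\leq3\beta_k$. So Lemma 4.1 gives
$$
\int_{K_w}|D_{n+1}f-D_nf|^sd\nu_h\leq C\theta^{ns}\,\beta_{k(w)}^{\,s}\,|B_wx|^{-\kappa}.
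$$
Group these words according to the integer $l\geq0$ with $2^l\leq\beta_{k(w)}<2^{l+1}$. Let $k_l$ be the smallest value of $k(w)$ in the $l$-th group. All words of the group begin with $\omega^{k_l}$. By Theorem 3.1 applied to $B_{\omega^{k_l}}x$, the sum of $|B_wx|^{-\kappa}$ over the group is at most $3\cdot2^{-l\kappa}$. Thus all groups together contribute at most
$$
C\theta^{ns}\sum_{l\geq0}2^{l(s-\kappa)}\leq C\theta^{ns},
$$
since $s<\kappa$. $\Box$

\textit{Proof of Theorem 1.2.} By \eqref{two}, $D_nf$ converges in $L^s(\nu_h)$ to a function $Df$, and $\|Df-D_mf\|_{L^s(\nu_h)}\leq C\theta^m$. Since $s>2$, formula \eqref{lim} shows that $\nu_f=|Df|^2\nu_h$.

Let $C_1$ be the constant in the first estimate of \eqref{two}. By Chebyshev's inequality,
$$
\nu_h\{|Df|>2C_13^m\}\leq\nu_h\{|Df-D_mf|>C_13^m\}\leq C(\theta/3)^{ms}=C\,15^{-m}
$$
for every $m\geq0$. As $15=9^{p_0}$, this proves \eqref{weak} for $t\geq4C_1^2$. For smaller $t$ it is trivial, because $\nu_h(K)=1$.

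The second inequality in \eqref{strong} follows by integrating \eqref{weak} and using homogeneity in $u$ and $h$. The first is H\"older's inequality on each cell. $\Box$

\textit{Proof of Theorem 1.3.} Let $Q_m=K_{wi^m}$. Since $\partial_{w,i}h=0$, the $i$-th coordinate of $\xi_w(h)$ is zero, and $B_i$ fixes this vector. So $\nu_h(Q_m)=15^{-m}\nu_h(K_w)$. By Proposition 2.1(c) and (d), there is $c>0$ with $\nu_f(Q_m)\geq c(9/15)^m$ for all large $m$. For these $m$, H\"older's inequality gives
$$
\int_{Q_m}\Big(\frac{d\nu_f}{d\nu_h}\Big)^{p_0}d\nu_h\geq\nu_f(Q_m)^{p_0}\nu_h(Q_m)^{1-p_0}\geq c'\,9^{mp_0}15^{-m}=c'>0.
$$
Since $\nu_h(Q_m)\to0$, the integrand is not integrable. $\Box$

\textit{Example 4.4.} Let $h$ have the boundary values $(0,1,1)$. As observed in [CQ], its normal derivative vanishes at $F_2v_3$; indeed $(B_2\alpha)_3=0$. If $u$ is harmonic and is not a linear combination of $1$ and $h$, then $\partial_{2,3}u\neq0$, because $B_2$ is invertible. So $d\nu_u/d\nu_h$ satisfies the weak type estimate but is not in $L^{p_0}(\nu_h)$.

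\textit{Remark.} The exponent $p_0$ is due to exceptional directions. If $1<p<3/2$, the average of $|B_wx|^{2-2p}$ over the unit circle is at most $C_p\|B_w\|^{2-2p}$. Also $\sum_{|w|=n}\|B_w\|^2\leq2\cdot15^n$. So for fixed $u$, the sums in \eqref{strong}, which increase with $n$, have bounded averages over the direction of $h$. Hence $d\nu_u/d\nu_h\in L^p(\nu_h)$ for almost every direction and all $p<3/2$. The next section needs the bound in every direction.

\section{On the Riesz transform}

In this section, we prove Theorem 1.4. The passage from a reverse H\"older inequality for harmonic functions to the Riesz transform is a known strategy, due to Shen [Sh] and Auscher and Coulhon [AC], and extended to Dirichlet spaces in [CJKS]. It rests on the real variable method of Caffarelli and Peral [CP]. We give a direct version on cells. The new ingredient is the exact range in Lemma 5.1.

Norms are taken with respect to $\nu$, and $\langle\psi\rangle_Q$ denotes the $\nu$-average of $\psi$ over $Q$. Put
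$$
R_w=\big(r^{|w|}\nu(K_w)\big)^{1/2}.
$$
We use the following results of Kigami [Ki2]; see also Kajino [Ka]. There is a metric $\rho$ on $K$, namely the geodesic metric in harmonic coordinates, which induces the usual topology and has the following properties. Here $V(y,t)$ is the $\nu$-measure of the ball $B(y,t)$.

(K1) $V(y,2t)\leq CV(y,t)$ for all $y\in K$ and $t>0$.

(K2) The kernel of $e^{-tL}$ satisfies $p_t(y,z)\leq CV(y,\sqrt t)^{-1}\exp(-\rho(y,z)^2/(Ct))$.

(K3) For each word $w$ and each $y\in K_w$, we have $\operatorname{diam}_\rho K_w\leq CR_w$ and $V(y,R_w)\leq C\nu(K_w)$.

The bound (K2) for $t\leq1$ implies it for all $t>0$, since $K$ is compact. By (K1), the centered Hardy--Littlewood maximal operator $M$ is bounded on $L^p(\nu)$ for $p>1$. We also use the formula
\begin{equation}\label{sub}
L^{1/2}\phi=\frac1{2\sqrt\pi}\int_0^\infty(\phi-e^{-tL}\phi)\,t^{-3/2}dt,\qquad\phi\in\F,
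\end{equation}
where the improper integral converges in $L^2(\nu)$.

\textbf{Lemma 5.1.} \textit{Let $1<p<p_0$, and let $u\in\F$ be harmonic in a cell $Q$. Then $\langle|\nabla u|^{2p}\rangle_Q\leq C_p\langle|\nabla u|^2\rangle_Q^p$, where $C_p$ depends only on $p$.}

\textit{Proof.} Let $Q=K_w$, and choose $h\in\{h_1,h_2\}$ with $\nu_h(Q)\geq\nu(Q)/2$. We use $d\nu_h/d\nu\leq1$, and apply \eqref{strong} to $u\circ F_w$ and $h\circ F_w$. This gives
$$
\int_Q\Big(\frac{d\nu_u}{d\nu}\Big)^pd\nu\leq\int_Q\Big(\frac{d\nu_u}{d\nu_h}\Big)^pd\nu_h\leq C_p\,\nu_u(Q)^p\nu_h(Q)^{1-p}.\qquad\Box
$$

For $f\in\F$ and a cell $Q$, let $f_Q$ be the function which is harmonic in $Q$ and agrees with $f$ at the three vertices of $Q$ and outside $Q$.

\textbf{Lemma 5.2.} \textit{Let $f\in\F$ and $g=L^{1/2}f$. For each cell $Q$ and each $y_0\in Q$,
$$
\langle|\nabla(f-f_Q)|^2\rangle_Q\leq C\,M(g^2)(y_0).
$$}

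\textit{Proof.} Let $Q=K_w$, $\phi=f-f_Q$ and $A=(\E(\phi)/\nu(Q))^{1/2}$. Then
$$
A^2\nu(Q)=\E(\phi)=\E(f,\phi)=\int_Kg\,L^{1/2}\phi\,d\nu.
$$
Since $\phi\circ F_w$ vanishes on $V_0$, we have $\|\phi\|_\infty\leq C\E(\phi\circ F_w)^{1/2}=CR_wA$.

By (K3), we can choose $R=C'R_w$, with an absolute constant $C'$, so that $Q\subset B(y_0,R/2)$. Let $B=B(y_0,R)$. Then $\nu(B)\leq C\nu(Q)$ by (K1) and (K3), and so
$$
\Big|\int_Bg\,L^{1/2}\phi\,d\nu\Big|\leq\|g\|_{L^2(B)}\,\E(\phi)^{1/2}\leq CA\,\nu(Q)\,M(g^2)(y_0)^{1/2}.
$$
For a.e. $z\notin B$, with $d=\rho(y_0,z)$, formula \eqref{sub} together with (K1) and (K2) gives
$$
|L^{1/2}\phi(z)|\leq C\int_Q|\phi(y)|\int_0^\infty p_t(y,z)\,t^{-3/2}dt\,d\nu(y)\leq\frac{CRA\,\nu(Q)}{d\,V(y_0,d)}.
$$
Summing over the annuli $2^jR\leq d<2^{j+1}R$, we obtain
$$
\int_{K\setminus B}|g\,L^{1/2}\phi|\,d\nu\leq CA\,\nu(Q)\sum_{j\geq0}2^{-j}\,Mg(y_0).
$$
As $Mg\leq M(g^2)^{1/2}$, it follows that $A\leq CM(g^2)(y_0)^{1/2}$. $\Box$

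\textit{Proof of Theorem 1.4.} (a) Suppose $2<q<q_0$. Put $p=q/2$ and fix $p_1\in(p,p_0)$. Let $f\in\F$ with $g=L^{1/2}f\in L^q(\nu)$, and put
$$
H=M(g^2),\qquad N(y)=\sup_{Q\ni y}\langle|\nabla f|^2\rangle_Q,\qquad t_0=\langle|\nabla f|^2\rangle_K,
$$
where the supremum is over cells. Then $|\nabla f|^2\leq N$ a.e., and $t_0\leq C\|g\|_q^2$.

Let $t>t_0$, $T>1$ and $\epsilon>0$. Up to a null set, $\{N>t\}$ is the disjoint union of the maximal cells $Q$ with $\langle|\nabla f|^2\rangle_Q>t$. By \eqref{nuh} and Proposition 2.1(b), a cell has at least $1/15$ of the measure of its parent. So for each such $Q$,
$$
\langle|\nabla f_Q|^2\rangle_Q\leq\langle|\nabla f|^2\rangle_Q\leq15t.
$$
Suppose that $Q$ contains a point at which $H\leq\epsilon t$. Then Lemmas 5.1 and 5.2 give
$$
\langle|\nabla f_Q|^{2p_1}\rangle_Q\leq Ct^{p_1},\qquad\langle|\nabla(f-f_Q)|^2\rangle_Q\leq C\epsilon t.
$$
At almost every point of $Q$ where $N>Tt$, some subcell of $Q$ containing the point has average larger than $Tt$. Since $|\nabla f|^2\leq2|\nabla f_Q|^2+2|\nabla(f-f_Q)|^2$, the weak type inequalities for the maximal function over cells yield
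$$
\nu(Q\cap\{N>Tt\})\leq C(T^{-p_1}+\epsilon)\,\nu(Q).
$$
The remaining maximal cells lie in $\{H>\epsilon t\}$. Therefore
$$
\nu\{N>Tt\}\leq C(T^{-p_1}+\epsilon)\,\nu\{N>t\}+\nu\{H>\epsilon t\}.
$$
Choose $T$, and then $\epsilon$, so that $CT^p(T^{-p_1}+\epsilon)\leq1/2$. Multiply by $t^{p-1}$, integrate over $(t_0,t_1)$, absorb the first term on the right, and let $t_1\to\infty$. We get
$$
\|N\|_p^p\leq C(t_0^p+\|H\|_p^p)\leq C\|g\|_q^q,
$$
which proves \eqref{riesz}.

(b) Suppose that \eqref{riesz} holds for some $q\geq q_0$. Let $f$ belong to the domain of $L$, with $Lf$ bounded. Then $\|f-e^{-tL}f\|_q\leq\min(2\|f\|_q,t\|Lf\|_q)$, and \eqref{sub} gives
\begin{equation}\label{mult}
\big\||\nabla f|\big\|_q\leq C\big(R^{-1}\|f\|_q+R\|Lf\|_q\big)\qquad\text{for all }R>0.
\end{equation}
We will contradict this by scaling one function down to the cells $K_{1^k}$.

Choose $h_1,h_2$ so that $\xi_\emptyset(h_1)$ and $\xi_\emptyset(h_2)$ are multiples of $\alpha$ and $e$ respectively, and write $\mu=\nu_{h_1}$. By Example 4.4, $\partial_{2,3}h_1=0$. Let $H_3$ be the harmonic function with boundary values $(0,0,1)$. For a bounded function $g$, the Gauss--Green formula on $K_2$ shows that $\varphi=G(g\mu)$ satisfies
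$$
\partial_{2,3}\varphi=\int_Kg\,J\,d\mu,\qquad J=r^{-1}\big(2G(F_2v_3,\cdot)-G(F_2v_1,\cdot)\big)-1_{K_2}\,H_3\circ F_2^{-1}.
$$
The bounded function $J$ has a jump at $F_2v_3$, and every cell has positive $\mu$-measure. So $J$ is not $\mu$-a.e. equal to a harmonic function. Let $g$ be $J$ minus its $L^2(\mu)$-projection onto the harmonic functions. Then $\partial_{2,3}\varphi=\int g^2d\mu\neq0$. By Theorem 1.3, applied to a multiple of $\varphi$,
\begin{equation}\label{notin}
d\nu_\varphi/d\mu\notin L^{p_0}(\mu).
\end{equation}
Moreover, $\E(\varphi,\psi)=\int g\psi\,d\mu$ for all $\psi\in\F$. This is clear if $\psi$ vanishes on $V_0$, and both sides are zero if $\psi$ is harmonic.

Let $Q_k=K_{1^k}$ and $R_k=R_{1^k}$. By Proposition 2.1, the normalized pull-back of $\nu|_{Q_k}$ under $F_1^k$ is
$$
\mu_k=\frac{9^k\mu+\nu_{h_2}}{9^k+1}.
$$
So $\mu\leq2\mu_k$. Also $d\mu_k/d\mu\to1$ a.e., since $\nu_{h_2}\ll\mu$.

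Let $f_k=\varphi\circ F_1^{-k}$ on $Q_k$ and $f_k=0$ elsewhere. Then $f_k\in\F$, and
$$
\E(f_k,\psi)=r^{-k}\int_Kg\,(\psi\circ F_1^k)\,d\mu\qquad\text{for all }\psi\in\F.
$$
Hence $f_k$ is in the domain of $L$, the function $Lf_k$ vanishes outside $Q_k$, and $|Lf_k|\leq2\|g\|_\infty R_k^{-2}$. On the other hand,
$$
\big\||\nabla f_k|\big\|_q^q=R_k^{-q}\,\nu(Q_k)\int_K\Big(\frac{d\nu_\varphi}{d\mu_k}\Big)^{q/2}d\mu_k.
$$
Taking $R=R_k$ in \eqref{mult}, we see that the last integral is bounded in $k$. By Fatou's lemma, $d\nu_\varphi/d\mu\in L^{q/2}(\mu)$. Since $q/2\geq p_0$, this contradicts \eqref{notin}. $\Box$

We end with a question. On any p.c.f. fractal with a nondegenerate harmonic structure, a vertex with zero normal derivative gives an upper bound for the integrability exponent, by the argument of Theorem 1.3. That this bound is attained on $K$ depended on the count modulo $3$ in Proposition 2.2. Is it also attained on the level $k$ Sierpinski gaskets for $k\geq3$, or can repeated near degeneracies lower the exponent there?

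\end{document}
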